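# Generalised Hayward spacetimes: Light rings, a critical curve and the longest-lived scalar quasinormal modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta Roy and Kar extended the Hayward black hole to a two-parameter family of black holes and wormholes, and computed the fundamental scalar quasinormal modes for a few low multipoles. Here we determine, with proof, the largest quality factor $Q_m$ in the whole spectrum of multipole $m$, as $m\to\infty$, for every non-extremal member of the family. We first find in closed form the curve in parameter space at which a stable light ring appears. Below this curve $Q_m$ grows linearly in $m$, and above it exponentially. On the curve it grows as $m^{4/3}$, as $m^{6/5}$ or, at a single point, as $m^{3/2}$. We obtain all the coefficients and the exponential rate. The proof applies to a wide class of symmetric wormholes, with light rings of any order of degeneracy. Finally, we show that $\lim Q_m/m$ is less than $5/4$ for every black hole of the family and at least $\sqrt2$ for every wormhole, whatever their masses.

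## I. Introduction

A black hole loses a perturbation both to infinity and through its horizon. A wormhole has no horizon and may hold on to a perturbation for much longer. The lifetime of its quasinormal modes (QNMs) therefore bears on its stability, and on whether it can pass for a black hole.

The generalised Hayward spacetimes of Dutta Roy and Kar [1] are a natural setting for this issue. They arise from the Hayward metric [2] by giving $g_{tt}$ and $g_{rr}$ different masses, following Damour and Solodukhin [3]. The evidence for stability in [1] consists of time-domain profiles and fundamental modes at sampled parameters. Such a computation cannot show how slowly the higher multipoles decay, or exclude a longer-lived mode elsewhere in the spectrum.

We settle both points analytically. The main tool is an energy identity on a complex contour that bends at the classical turning point. It controls very low and very high frequencies together with those near a light ring.

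Section II describes the geometries and earlier work, and Section III classifies the light rings. Section IV sets up the wave problem, and Section V contains the main theorem. In Section VI we compare wormholes with black holes, and Section VII concludes. The longer estimates are proved in the appendices.

We use $G=c=1$, and the mass in $g_{rr}$ is the unit of length.

## II. The spacetime geometries: earlier work and a question

The line element is

$$ds^2=-f_1dt^2+\frac{dr^2}{f}+r^2(d\vartheta^2+\sin^2\vartheta\, d\phi^2),\qquad f_1=1-\frac{2\sigma r^2}{r^3+2\sigma\kappa^2},\qquad f=f_1|_{\sigma=1},\tag{1}$$

with $0\le\sigma\le1$ and $0\le\kappa<4/(3\sqrt3)$. The largest zero $a$ of $f$ is a horizon if $\sigma=1$ and a throat if $\sigma<1$. It satisfies $2\kappa^2=a^2(2-a)$, and decreases from $2$ to $4/3$ as $\kappa$ grows. With $D=a+\sigma(2-a)$,

$$f_1(a)=\frac{a(1-\sigma)}{D},\qquad f'(a)=\frac{3a-4}{2a}.\tag{2}$$

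We omit the extremal edge $\kappa=4/(3\sqrt3)$. There $r=a$ lies at infinite proper distance, so for $\sigma<1$ the geometry has one flat end and is not a wormhole (compare [4]).

### A. The tortoise coordinate

Define $x$ by $(dr/dx)^2=ff_1$. For a wormhole we put $x=0$ at the throat. Then $r(x)$ is even, and

$$r=a+\beta x^2+O(x^4),\qquad \beta=\tfrac14 f'(a)f_1(a)=\frac{(3a-4)(1-\sigma)}{8D}.\tag{3}$$

Light rings are the critical points of $U=f_1/r^2$ as a function of $x$. A light ring has *order* $k$ if the first non-vanishing derivative of $U$ there is the $k$-th.

### B. What is known

Gera et al. [5] charted the light rings of this family numerically and found that $U$ can have one, two or three peaks. At $\kappa=0$ the threshold is known to be $\sigma=2/3$ [5, 6]. The merger of the light rings of the Hayward metric itself was located in [7].

Each type of light ring has also been studied on its own.

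- A non-degenerate maximum produces the familiar barrier-top modes [8, 9].
- A minimum produces modes of exponentially small width [10–13].
- Baklouti and Mnif [14] constructed the resonances of a degenerate absolute maximum from an anharmonic oscillator.
- Christianson, Wunsch and Metcalfe [15] proved resolvent and smoothing estimates at degenerate maxima and inflection points. Their estimates contain the same powers that appear below.
- Gannouji et al. [16] recently described a merger of light rings by a local cubic model.

We do not claim these local models as new. Our question is global: among *all* QNMs of a given multipole, what is the largest quality factor? To our knowledge, the new results are the sharp answer to this question, including a proof at inflection points, the complete critical curve, and the separation of Section VI.

## III. Classification: light rings for various parameter ranges

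Write $A=r^3+2\sigma\kappa^2$. Then

$$U_r=-\frac{2}{r^3}\Big(1-\frac1\Gamma\Big),\qquad \Gamma=\frac{A^2}{3\sigma r^5},\qquad (\ln\Gamma)_r=\frac{6r^2}{A}-\frac5r ,\tag{4}$$

with $1/\Gamma=0$ when $\sigma=0$. For $r\ge a$ we have $r^3>2\kappa^2$, so $\Gamma$ decreases strictly with $\sigma$. There is thus at most one value $\sigma_c(\kappa)$ at which $\min_{r\ge a}\Gamma=1$. As a function of $r$, $\Gamma$ decreases up to $r^3=10\sigma\kappa^2$ and increases afterwards. This leaves two possibilities.

**Minimum at the throat.** The condition $\Gamma(a)=1$ reads $D^2=3\sigma a$. Its root in $(0,1)$ is

$$\sigma_1=\frac{2a}{2a-1+\sqrt{12a-15}}.\tag{5}$$

In terms of $t=D/a$, this curve is $a=2-3(t-1)/t^2$, $\sigma=(2t^2-3t+3)/3$. By (4), the minimum is at the throat precisely when $t\le6/5$. As $t$ runs from $1$ to $6/5$, $a$ falls from $2$ to $19/12$ and $\sigma$ rises from $2/3$ to $19/25$.

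**Minimum away from the throat.** At $r^3=10\sigma\kappa^2$ we have $A=6r^3/5$ and $\Gamma=12r/(25\sigma)$. Setting $\Gamma=1$ gives $r=r_f=25\sigma/12$ and $\sigma^2=3456\kappa^2/3125$. At this point $f_1=1/5$, $\Gamma_{rr}=5/(2r^2)$ and $U_{rrr}=-5/r^5$. When $a<19/12$ we have $r_f>19/12>a$, as required.

The critical curve is therefore

$$\sigma_c(\kappa)=\begin{cases}\sigma_1, & \kappa\le\kappa_T,\\[2pt] \sqrt{3456/3125}\;\kappa, & \kappa\ge\kappa_T,\end{cases}\qquad \kappa_T^2=\frac{1805}{3456}.\tag{6}$$

It increases from $2/3$ to $\sqrt{2048/3125}\approx0.8095$.

For $\sigma\le\sigma_c$, $U$ decreases on $x\ge0$. Near its light ring $x_c$ of highest order we write

$$U=\Omega^2-\alpha(x-x_c)^k+\cdots,\qquad\alpha>0.\tag{7}$$

The coefficients below follow from (2)–(4).

### Case A: $\sigma<\sigma_c$ (ordinary peak)

The throat is the only light ring. Here $k=2$, $\Omega^2=(1-\sigma)/(aD)$ and $\alpha=2\beta(D^2-3\sigma a)/(a^3D^2)$.

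### Case B: $\sigma=\sigma_c$, $\kappa<\kappa_T$ (quartic peak)

Now $U_r(a)=0$. We have $k=4$, $\Omega$ as in Case A, and $\alpha=\beta^2(6a-5D)/(a^4D)$.

### Case C: $\sigma=19/25$, $\kappa=\kappa_T$ (sextic peak)

Both $U_r$ and $U_{rr}$ vanish at $a=19/12$. We have $k=6$, $\Omega^2=144/1805$ and $\alpha=5\beta^3/(6a^5)$, with $\beta=9/760$.

### Case D: $\sigma=\sigma_c$, $\kappa>\kappa_T$ (inflection point)

The throat has order 2, and there is a further light ring at $r_f$. For the latter, $k=3$, $\Omega^2=1/(5r_f^2)$ and $\alpha=\frac56r_f^{-5}[f(r_f)/5]^{3/2}$.

### Case E: $\sigma_c<\sigma<1$ (one well on each half-line)

On $x\ge0$, $U$ decreases to a minimum at $x_w\ge0$, rises to one maximum, and has $U'<0$ afterwards. We have $x_w>0$, and hence three peaks in all, exactly when $\kappa>\kappa_T$ and $\sigma<\sigma_1$.

Put $E_0=U(x_w)$ and let $x_t>x_w$ solve $U(x_t)=E_0$. The barrier action is

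$$S=\int_{x_w}^{x_t}\sqrt{U-E_0}\,dx=\int_{r(x_w)}^{r(x_t)}\sqrt{\frac{U-E_0}{ff_1}}\,dr.\tag{8}$$

### Case F: $\sigma=1$ (black holes)

Since $\Gamma(a)=4/(3a)<1$, there is exactly one light ring $r_p>a$. It is a maximum of order 2, and we again use the notation (7).

## IV. Scalar wave propagation and the effective potential

Substitute $\Phi=Y(\vartheta,\phi)u(x)e^{-i\omega t}/r$ in $\Box\Phi=0$. As in [1], $m$ denotes the multipole number. With $L=m+\frac12$ and $h=1/L$,

$$-h^2u''+(V-z)u=0,\qquad z=h^2\omega^2,\qquad V=U+h^2W,\qquad W=\frac{r''}{r}-\frac U4.\tag{9}$$

Appendix A shows that every wormhole of the family has the following property.

**(H)** $U$ and $W$ are even, real on the real axis, and holomorphic in $\Sigma=\{|\mathrm{Im}\,x|<\delta(1+|\mathrm{Re}\,x|)\}$ for some $\delta>0$. On the real axis $U>0$. As $x\to\infty$ in $\Sigma$, $x^2U\to1$ and $x^2W$ stays bounded.

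After shrinking $\delta$, Cauchy's formula also gives $x^3U'\to-2$. Below, $c$ and $C$ are positive constants independent of $h$ and $z$.

### A. Modes and quality factor

Fix a small $\theta>0$. The outgoing solution $u\sim e^{i\omega x}$ continues analytically to $\arg\omega>-\theta$, through its Volterra equation on any ray $x_0+e^{i\theta}\mathbb R_+$. Up to a factor, it is the only solution that decays along such a ray. The frequency $\omega$ is a QNM when this solution is even or odd.

There is no QNM with $\mathrm{Im}\,\omega>0$, for any $m$. It would be square integrable and satisfy

$$\omega^2\!\int|u|^2=\int \big[r^2|(u/r)'|^2+m(m+1)U|u|^2\big]>0,$$

which makes $\omega$ real. A real $\omega\neq0$ is also impossible, since the flux $\mathrm{Im}(\bar uu')$ is constant but has opposite signs at the two ends.

We define

$$Q_m=\sup\Big\{\frac{\mathrm{Re}\,\omega}{2|\mathrm{Im}\,\omega|}:\ \omega\text{ a QNM of multipole }m,\ -\theta<\arg\omega<0\Big\}.\tag{10}$$

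Modes outside this sector have quality factor at most $\frac12\cot\theta$. As $Q_m$ will diverge with $m$, they play no role. For a mode with quality factor $Q$ and $E=\mathrm{Re}\,z$, one has $E/|\mathrm{Im}\,z|=Q-1/(4Q)$.

### B. An estimate on a bent contour

We use exterior complex scaling [17], with a corner that will depend on the energy. Given $x_0\ge0$, set

$$X(s)=s\quad(0\le s\le x_0),\qquad X(s)=x_0+e^{i\theta}(s-x_0)\quad(s\ge x_0).$$

Let $\gamma=dX/ds$ and $v(s)=u(X(s))$. Integration by parts shows that $\omega$ is a QNM exactly when a non-zero $v\in H^1(0,\infty)$ satisfies

$$B_z(v,w):=\int_0^\infty\big[\gamma^{-1}h^2v'\bar w'+\gamma\,(V(X)-z)\,v\bar w\big]ds=0\tag{11}$$

for all $w\in H^1$. For odd modes, $v$ and $w$ are required to vanish at $0$.

**Lemma 1** (Appendix B). *Suppose $U$ decreases on $[x_*,\infty)$. For all small $\theta$, and all $s>x_0\ge x_*$, the difference $\Delta=U(x_0)-U(X(s))$ satisfies*

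$$-\theta/2\le\arg\Delta\le\pi/2,\qquad|\Delta|\ge\tfrac12[U(x_0)-U(s)].$$

Call $(E,x_0)$ *admissible* if $x_0\ge x_*$, $U\ge E$ on $[0,x_0)$, and $U(x_0)\le E$. For such a pair, Lemma 1 puts both $\gamma^{-1}$ and $\gamma(U(X)-E)$ in the sector

$$\mathcal K=\{-\pi+\theta/2\le\arg\le0\}.$$

It also gives $|U(X)-E|\ge c|U(s)-E|$. With $\nu=e^{i(\pi/2-\theta/4)}$ we have $\mathrm{Re}(\nu\zeta)\ge c|\zeta|$ for $\zeta\in\mathcal K$. Moreover $|W(X)|\le C(|U(s)-E|+E)$. For small $h$ it follows that

$$\mathrm{Re}\,\nu B_E(v,v)\ge cN_E(v)-Ch^2E\|v\|^2,\qquad N_E(v)=\int_0^\infty\big[h^2|v'|^2+|U(s)-E||v|^2\big]ds.\tag{12}$$

Hence a QNM for which $(E=\mathrm{Re}\,z,\,x_0)$ is admissible obeys

$$N_E(v)\le C\big(|\mathrm{Im}\,z|+h^2E\big)\|v\|^2.\tag{13}$$

We shall also need an elementary inequality. If $I$ is an interval of length $\rho$, then writing $v(s)=v(s+\rho)-\int_s^{s+\rho}v'$ gives

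$$\int_I|v|^2\le2\int_{I+\rho}|v|^2+2\rho^2\|v'\|^2.\tag{14}$$

## V. Stability analysis: the longest-lived quasinormal modes

Let $e_{k,0}<e_{k,1}<\cdots$ be the eigenvalues on $L^2(\mathbb R)$ of $-\partial_t^2+t^k$ for even $k$, and of $-\partial_t^2-it^k$ for odd $k\ge3$. For odd $k$, we use the published result that the eigenvalues form an infinite sequence of positive real numbers [18]. The known lowest values [19] are

$$e_{2,0}=1,\qquad e_{3,0}\approx1.1563,\qquad e_{4,0}\approx1.0604,\qquad e_{6,0}\approx1.1448 .$$

Put $\chi_k=2\pi/(k+2)$ for even $k$ and $\chi_k=\pi/(k+2)$ for odd $k$.

**Lemma 2** (Appendix C). *Assume (H). Let $U=\Omega^2\mp\alpha(x-x_c)^k+\cdots$ with $\alpha>0$ and $k\ge2$. For the upper sign, suppose $U$ decreases on $[0,\infty)$. For the lower sign, suppose $U$ has the shape of Case E and $x_c=x_w$. Write the QNMs as*

$$\omega^2=\Omega^2L^2+(\alpha L^2)^{2/(k+2)}\mu.\tag{15}$$

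*Set $\mu_n=e^{-i\chi_k}e_{k,n}$ for the upper sign and $\mu_n=e_{k,n}$ for the lower. For each $n$ there are QNMs with $\mu\to\mu_n$ as $m\to\infty$, and $\mu$ has no other finite limit points. For the lower sign, these modes concentrate at $x_w$ in the norm $\|v\|$.*

**Theorem.** *Assume (H), and let $m\to\infty$.*

*(i) If $U$ decreases on $[0,\infty)$ and $k$ is the highest order of its light rings, then*

$$Q_m=\frac{\Omega^2\,\alpha^{-2/(k+2)}}{e_{k,0}\sin\chi_k}\;L^{2k/(k+2)}\,\big(1+o(1)\big).\tag{16}$$

*If several light rings have order $k$, the largest coefficient is to be taken.*

*(ii) If $U$ has the shape of Case E, then*

$$\ln Q_m=2SL\,\big(1+o(1)\big).\tag{17}$$

*Formula (16), with $k=2$, also holds for the black holes of Case F.*

### A. Cases A–D: $\sigma\le\sigma_c$

The mode with $\mu\to\mu_0$ in Lemma 2 attains (16). We must show that no other mode does better.

Put $\epsilon=h^{2k/(k+2)}$, and consider any sequence of QNMs with $|\mathrm{Im}\,z|\le C\epsilon E$. Choose $x_0$ with $U(x_0)=E$, or $x_0=0$ if $E\ge U(0)$. This pair is admissible, so (13) gives $N_E\le\Lambda\epsilon E\|v\|^2$ for some constant $\Lambda$.

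Let $\rho$ be the length of the interval

$$I=\{s\ge0:\ |U(s)-E|<6\Lambda\epsilon E\}.$$

At most one sixth of $\|v\|^2$ lies outside $I$. By (14),

$$\|v\|^2\le\tfrac12\|v\|^2+2\rho^2h^{-2}\Lambda\epsilon E\|v\|^2 .$$

Since $h^2/\epsilon=\epsilon^{2/k}$, we obtain

$$\rho\ge c\,\epsilon^{1/k}E^{-1/2},\qquad\text{while}\qquad\int_I|U'|\le12\Lambda\epsilon E.\tag{18}$$

Some point of $I$ therefore satisfies

$$|U'|\le C\epsilon^{1-1/k}\,U^{3/2}.\tag{19}$$

But $|U'|/U^{3/2}\to2$ at infinity. Along a subsequence, this point must approach a light ring $x_c$, of order $j\le k$. Then $E\to U(x_c)>0$ and $I$ shrinks to $x_c$.

Let $b=\sup_I|s-x_c|$, so that $b\ge\rho/2$. Near $x_c$ we have $|U'|\ge c|s-x_c|^{j-1}$, and (18) gives $\rho\, b^{j-1}\le C\epsilon$ and $\rho\ge c\epsilon^{1/k}$. These force $j=k$ and $b\le C\epsilon^{1/k}$. Hence $|z-U(x_c)|\le C\epsilon$.

Thus $\mu$ in (15) is bounded. By Lemma 2 its limit points satisfy $-\mathrm{Im}\,\mu\ge e_{k,0}\sin\chi_k$. This proves (16).

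### B. Case E: $\sigma_c<\sigma<1$

Modes with $|\mathrm{Im}\,z|>h^2E$ have $Q\le L^2+1$ and can be ignored. The remaining modes have energies in a fixed compact interval, for two reasons.

- **Low energies.** If $E\le E_0/2$, the turning point lies beyond $x_t$ and is admissible. The argument above, with $\epsilon=h$, leads to (19) at a point of $(x_t,\infty)$. This is impossible, because $|U'|/U^{3/2}\ge c$ there.
- **High energies.** If $E$ exceeds a large constant $E_1$, take $x_0=0$. Then $\gamma(V(X)-z)$ is close to $-e^{i\theta}E$ in relative terms and lies in $\mathcal K$. So $B_z(v,v)\neq0$.

Appendix D shows that every mode with $E_0/2\le E\le E_1$ has $|\mathrm{Im}\,z|\ge e^{-(2S+o(1))/h}$. It also shows that the modes of Lemma 2 have $|\mathrm{Im}\,z|\le e^{-(2S-o(1))/h}$. Together these prove (17).

### C. Case F: $\sigma=1$

Put $x=0$ at the light ring and work on the whole line. Bend the contour at both turning points, or at $0$ if $E\ge U(0)$, so that $\gamma=e^{i\theta}$ on both rays. The solution that is ingoing at the horizon decays along the left ray.

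Appendix B shows that Lemma 1 and the bound on $W$ hold on that ray, so (12) and (13) are unchanged. Apply (14) on each half-line, and take for $I$ the longer of the two resulting intervals. Since $|U'|/U^{3/2}\to\infty$ at the horizon, (19) again confines the mode to the light ring. The proof of Lemma 2 then applies with $\gamma=e^{i\theta}$ on the whole line. This completes the proof of the theorem. ∎

Table I collects the results. In Case A and Case F, $\lambda=\sqrt\alpha/\Omega$ is the Lyapunov exponent of the light ring.

| Case | Parameters | Light ring | $Q_m$ | Damping rate of the longest-lived modes |
|---|---|---|---|---|
| A | $\sigma<\sigma_c$ | order 2 | $\Omega L/\lambda$ | $\lambda/2$ |
| B | $\sigma=\sigma_c$, $\kappa<\kappa_T$ | order 4 | $\propto L^{4/3}$ | $\propto L^{-1/3}$ |
| C | $\sigma=19/25$, $\kappa=\kappa_T$ | order 6 | $\propto L^{3/2}$ | $\propto L^{-1/2}$ |
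| D | $\sigma=\sigma_c$, $\kappa>\kappa_T$ | order 3 | $\propto L^{6/5}$ | $\propto L^{-1/5}$ |
| E | $\sigma_c<\sigma<1$ | stable | $e^{(2S+o(1))L}$ | $e^{-(2S+o(1))L}$ |
| F | $\sigma=1$ | order 2 | $\Omega L/\lambda$ | $\lambda/2$ |

*Table I. Behaviour as $m\to\infty$. The coefficients follow from (15), (16) and Section III.*

These formulas agree well with the published low multipoles.

- For $\sigma=0.01$, $\kappa=0$, $m=3$, Case A gives $\Omega L-i\lambda/2=1.741-0.1754i$. The value in [1] is $1.7435-0.1759i$.
- At $\sigma=2/3$, $\kappa=0$ we have $\Omega^2=1/12$ and $\alpha=1/9216$. Then (15) gives $\omega\approx0.474-0.061i$ for $m=1$. This lies between the values $0.506-0.079i$ and $0.454-0.057i$ found in [1] for $\sigma=0.6$ and $0.7$.

## VI. Distinguishing wormholes from black holes

The quality factor does not depend on the mass, so it allows us to compare objects of unknown size. Let $q=\lim Q_m/L$.

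**Wormholes.** In Cases B–E, $q=\infty$. In Case A,

$$\frac1{q^2}=\frac{\alpha}{\Omega^4}=\frac{3a-4}{4}\cdot\frac{D^2-3\sigma a}{aD(1-\sigma)}.$$

The second factor is at most one, because

$$D^2-3\sigma a-aD(1-\sigma)=\sigma(2D-3a)\le0,$$

where we used $D\le2$ and $a>4/3$. Hence $q\ge\sqrt2$, with equality only at $\sigma=\kappa=0$.

**Black holes.** Put $\tau=r_p^3/A(r_p)\le1$. The condition $\Gamma=1$ gives $r_p=3\tau^2$ and $2\kappa^2=27\tau^5(1-\tau)$. By (4),

$$q^{-2}=-\tfrac12r_p^4\,U_{rr}(r_p)=6\tau-5 .$$

So $\tau>5/6$, and in that range $\tau^5(1-\tau)$ decreases. Since $27(0.94)^5(0.06)>32/27>2\kappa^2$, we have $\tau>0.94$ and $q^{-2}>16/25$. Therefore

$$1\le q_{\rm black\ hole}<\tfrac54<\sqrt2\le q_{\rm wormhole}.\tag{20}$$

No choice of masses and parameters gives a wormhole of this family the high-multipole spectrum of one of its black holes. This statement concerns the QNM frequencies. For $\sigma$ near 1, the prompt signal can still resemble that of a black hole until the echoes arrive [1, 13].

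We can also revisit the trends reported in [1]. In Case A,

$$\Omega^2=\frac{1-\sigma}{aD},\qquad\lambda^2=\frac{3a-4}{4a^2}\Big(1-\frac1{\Gamma(a)}\Big).$$

Thus $\Omega$ falls with $\sigma$ and rises with $\kappa$, and $\lambda$ falls with $\sigma$, as found there.

However, the decrease of the damping rate with $\kappa$, seen in [1] at low $m$, does not persist. For $2/3<\sigma<\sqrt{2048/3125}$, small $\kappa$ belongs to Case E and large $\kappa$ to Case A. Increasing the Hayward length then removes the exponentially long-lived modes altogether.

## VII. Conclusions

We have found the largest scalar quality factor, at large multipole number, for every non-extremal generalised Hayward spacetime. None of these geometries has a growing mode. The damping of the longest-lived modes tends to a non-zero limit only for the black holes and for the wormholes below the curve (6). On the curve it vanishes as one of three explicit powers, and above it exponentially, at the rate (8).

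Parts (i) and (ii) of the theorem use only (H) and the shape of $U$. They therefore apply to other symmetric wormholes, and to any field whose potential has the form (9).

Our results hold for a test field, at fixed $(\sigma,\kappa)$, as $m\to\infty$. The error terms are not uniform near the critical curve. We have not treated the extremal edge, the excitation of the modes, or perturbations of the supporting matter.

## Appendix A: Continuation of the tortoise coordinate

For a wormhole, $r''=\frac12\,d(ff_1)/dr$ with $r(0)=a$ and $r'(0)=0$. So $r(x)$ is even and real analytic, and $U>0$ because $f_1>f\ge0$.

At large $r$,

$$x=r+(1+\sigma)\ln r+\text{const}+O(1/r),$$

with a remainder holomorphic in $1/r$. By Rouché's theorem this can be inverted for large $|x|$ in $|\arg x|<\pi/4$, and $r/x\to1$ there. Real analyticity covers the remaining compact interval. Since $U=r^{-2}+O(r^{-3})$ and $W=O(r^{-2})$, (H) follows.

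For a black hole the same holds as $x\to+\infty$. Near the horizon, $x-\ln(r-a)/f'(a)$ is holomorphic in $r$. Hence $U$ and $W$ are holomorphic functions of $e^{f'(a)x}$ that vanish at zero, and the zero of $U$ is simple.

## Appendix B: Proof of Lemma 1

$U'$ has finitely many zeros on $[x_*,\infty)$. Let $p$ be the monic polynomial, of degree $n$, with these zeros and multiplicities. Then, after shrinking $\delta$,

$$-U'(x)\ge \frac{c\,|p(x)|}{(1+x)^{n+3}}\quad(x\ge x_*),\qquad |U'(x)|\le \frac{C\,|p(x)|}{(1+|x|)^{n+3}}\quad(x\in\Sigma).$$

Put $t=s-x_0$ and $F(\zeta)=U(x_0)-U(x_0+te^\zeta)$, for $\zeta$ in a small fixed disc. All norms on polynomials of degree at most $n$ are equivalent. Therefore

$$|F(\zeta)-F(0)|\le\frac{Ct}{(1+s)^{n+3}}\max_{|x-s|\le t}|p|\le\frac{C}{(1+s)^{n+3}}\int_{s-t/2}^{s}|p|\le CF(0).$$

So $F/F(0)$ is bounded on the disc, uniformly in $x_0$ and $s$. Cauchy's estimates give

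$$\frac{\Delta}{F(0)}=\frac{F(i\theta)}{F(0)}=1+i\theta\,\frac{-tU'(s)}{F(0)}+O(\theta^2),\qquad 0\le\frac{-tU'(s)}{F(0)}\le C.$$

Hence $-C\theta^2\le\arg\Delta\le C\theta$ and $|\Delta|\ge F(0)/2$ for small $\theta$. ∎

On the horizon side of a black hole, reflect $x\to-x$, so that $U$ decays like $e^{-f'(a)x}$. For $t\le1$ the argument above applies with this weight in place of the power. For $t\ge1$ we have directly $F(0)\ge cU(x_0)$ and $|F(\zeta)|\le CU(x_0)$. In both cases $F/F(0)$ is bounded, which is all we used. On this ray, $|W(X)|\le CU(x_0)\le CE$.

## Appendix C: Proof of Lemma 2

The proof is a rescaling argument of the kind used for barrier tops in [9, 14], carried out on the bent contour.

**Rescaling.** Take $x_0=x_c$ for the upper sign and $x_0=x_t$ for the lower. In both cases $(\Omega^2,x_0)$ is admissible. Put

$$\ell=(h^2/\alpha)^{1/(k+2)},\qquad\epsilon_c=\alpha\ell^k,\qquad s=x_c+\ell y,\qquad q_h=\frac{V(X)-\Omega^2}{\epsilon_c}.$$

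Then $z=\Omega^2+\epsilon_c\mu$, and (11) becomes $b_h(v,w)=(\mu-i)\int\gamma v\bar w\,dy$, where

$$b_h(v,w)=\int\big[\gamma^{-1}v_y\bar w_y+\gamma(q_h-i)v\bar w\big]dy .$$

Since $-i\gamma\in\mathcal K$ and $h^2/\epsilon_c\to0$, (12) gives

$$\mathrm{Re}\,\nu b_h(v,v)\ge c\int\Big[|v_y|^2+\Big(1+\frac{|U-\Omega^2|}{\epsilon_c}\Big)|v|^2\Big]dy.\tag{C1}$$

By the Lax–Milgram theorem, $b_h(T_hg,w)=\int\gamma g\bar w\,dy$ defines a bounded operator $T_h$. We let it act on $L^2(J)$ by restriction and extension by zero, with $J=\mathbb R_+$ if $x_c=0$ and $J=\mathbb R$ otherwise. The QNMs of each parity correspond to the eigenvalues $1/(\mu-i)$ of $T_h$.

Locally uniformly, $q_h\to\mp(\gamma y)^k$. In the limit $\gamma=e^{i\theta}$ for $y>0$ with the upper sign, and $\gamma=1$ otherwise. Estimate (C1) passes to the limit with weight $1+|y|^k$. The limiting form therefore defines a compact operator $T$.

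**Convergence.** Let $g_h\to g$ weakly and put $v_h=T_hg_h$. The right side of (C1) is bounded for $v_h$. We have

$$|U-\Omega^2|/\epsilon_c\ge c\min(|y|^k,\ell^{-k}),$$

except near $x_t$ in the case of a well. There $|U-\Omega^2|\ge c|s-x_t|$, and (14) with $\rho=h^{2/3}$ bounds the mass of $v_h$ near $x_t$ by $C\epsilon_ch^{-2/3}\to0$.

So the mass of $v_h$ at large $|y|$ is uniformly small. By Rellich's theorem, $v_h$ has $L^2$-convergent subsequences. Testing against compactly supported $w$ identifies every limit as $Tg$. As $T$ is compact, this proves $\|T_h-T\|\to0$.

By convergence of the Riesz projections, the non-zero eigenvalues of $T$ are limits of eigenvalues of $T_h$, and there are no other non-zero limit points. The bound on the mass, applied to eigenfunctions, gives the stated concentration.

**The limiting spectrum.** For the lower sign it is $\{e_{k,n}\}$. When $x_c=0$, the two parities together supply all $n$.

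For the upper sign the equation is $-u_{YY}-Y^ku=\mu u$. The solution decays along $\arg Y=\theta$, and hence throughout the Stokes sector $0<\arg Y<2\pi/(k+2)$.

- For even $k$, $u$ is also even or odd. The rotation $Y=e^{i\pi/(k+2)}t$ turns the operator into $e^{-i\chi_k}(-\partial_t^2+t^k)$.
- For odd $k$, $u$ also decays in the sector $|\arg Y-\pi|<\pi/(k+2)$. The line $Y=e^{i\pi/(2k+4)}t$ runs through both sectors, and on it the operator is $e^{-i\chi_k}(-\partial_t^2-it^k)$.

This gives the values $\mu_n$.

Finally, these modes have $\mathrm{Im}\,z<0$. Self-adjointness excludes $\mathrm{Im}\,z>0$, and the flux argument of Section IV excludes $\mathrm{Im}\,z=0$. ∎

## Appendix D: Tunnelling estimates

The methods here are those of the theory of shape resonances [10]. Take a sequence of QNMs with $E_0/2\le E\le E_1$ and $\mathrm{Im}\,z\to0$. Fix $R>x_t$ with $U(R)\le E_0/4$, and put $n(x)=|u|^2+|hu'|^2$.

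**Three estimates.** First, (9) and parity give

$$h^2\,\mathrm{Im}(\bar uu')(x)=|\mathrm{Im}\,z|\int_0^x|u|^2.\tag{D1}$$

Second, integrate by parts along the ray starting at $R$:

$$-h^2\bar uu'(R)=\int_R^\infty\big[e^{-i\theta}h^2|v'|^2+e^{i\theta}(V(X)-z)|v|^2\big]ds.$$

By Lemma 1, $\mathrm{Im}[e^{i\theta}(z-V(X))]\ge c$ on this ray. Hence

$$h^2\,\mathrm{Im}(\bar uu')(R)\ge c\int_R^\infty(h^2|v'|^2+|v|^2)\ge c\,h\,n(R).$$

The last step uses $|g(R)|^2\le2\|g\|\|g'\|$ for $g=v$ and $g=hv'$, together with (9). With (D1),

$$h\,n(R)\le C|\mathrm{Im}\,z|\int_0^R|u|^2.\tag{D2}$$

Third, fix $\eta>0$ and put $\tilde n=|hu'|^2+(|U-E|+\eta)|u|^2$. For small $h$, (9) gives

$$\frac{|\tilde n'|}{\tilde n}\le \frac2h\Big(\sqrt{(U-E)_+}+\sqrt\eta\Big)+\frac C\eta .$$

As $\eta$ is arbitrary, for $x,x'\in[0,R]$,

$$n(x)\le n(x')\exp\Big[\frac2h\Big|\int_x^{x'}\sqrt{(U-E)_+}\Big|+\frac{o(1)}h\Big].\tag{D3}$$

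**Lower bound on the width.** Put $E'=E+h^2\sup|W|$, and let $x'\ge0$ be the first point where $U\le E'$. If $x'>0$, then $V\ge E$ on $[0,x']$. So $|u|^2$ is convex there, with zero slope at $0$, and $|u|\le|u(x')|$.

If $E'<E_0$, then $U\le E'$ beyond $x'$. If $E'\ge E_0$, then $U\le E'$ on $[x',x_w]$, and $(U-E')_+\le(U-E_0)_+$ beyond $x_w$. In both cases

$$\int_{x'}^R\sqrt{(U-E)_+}\le S+o(1).$$

By (D3), $\int_0^R|u|^2\le n(R)\,e^{(2S+o(1))/h}$. Inserting this in (D2) gives $|\mathrm{Im}\,z|\ge e^{-(2S+o(1))/h}$.

**Upper bound on the width.** Take a mode of Lemma 2 with $\|v\|=1$, so that $E\to E_0$. Equation (9) implies $n\le C/h$ on $[0,x_t]$. By (D3), $n$ changes only by a factor $e^{o(1)/h}$ on $[x_t,R]$. Then (D2) gives

$$n(x_t)\le|\mathrm{Im}\,z|\,e^{o(1)/h}.$$

Let $\varrho(x)=\int_{x_w}^x\sqrt{U-E_0}$. On $[x_w+\eta,x_t-\eta]$, for small $h$, Kato's inequality gives

$$h^2|u|''\ge(1-\eta)(U-E_0)|u|.$$

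The functions $e^{\pm(1-\eta)\varrho/h}$ satisfy the reverse inequality. Apply the maximum principle, bounding the value at the right end by (D3), and then let $\eta\to0$. By (9), $|hu'(x)|\le C\sup_{|x'-x|\le h}|u(x')|$. Thus, for each fixed $x\in(x_w,x_t)$,

$$n(x)\le e^{o(1)/h}\Big[e^{-2\varrho(x)/h}+|\mathrm{Im}\,z|\,e^{-2(S-\varrho(x))/h}\Big].$$

The mode concentrates at $x_w$, so (D1) gives $|\mathrm{Im}\,z|\le h\,n(x)$ for small $h$. The second term in the bracket can be absorbed on the left. Letting $x\to x_t$, we obtain $|\mathrm{Im}\,z|\le e^{-(2S-o(1))/h}$. ∎
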